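\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{\bf Forward Rate Curves with Arbitrary Smiles:\\ String Shocks with State-Dependent Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper determines which volatilities instantaneous forward rates can have in an arbitrage-free bond market. With a fixed correlation function, a string model explodes if volatility grows like a power of the rate above one half. We show that this limit disappears when correlation may depend on the state. A volatility function $\sigma(f)$ admits an arbitrage-free model with continuous curves if and only if $\int^\infty x\,\sigma(x)^{-2}dx=\infty$, that is, if and only if a single driftless rate is a true martingale. The model is explicit and has a unique strong solution. It can preserve the correlations of a given string among all rates below any chosen level, or it can use only two factors. The martingale criterion extends to a wide class of volatilities that vary with time and maturity. If curves need only be integrable, it holds without any regularity: every measurable family of nonnegative Brownian martingales with an integrable initial curve gives the forward-measure laws of the rates in some arbitrage-free market.
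\end{abstract}

\section{Introduction}

In this paper, we ask how freely volatility can be specified in the string model of Santa-Clara and Sornette (2001). That model extends Heath, Jarrow and Morton (HJM, 1992) by giving every maturity a shock of its own. From a volatility and a correlation function, it produces the drift that excludes arbitrage. When volatility is exogenous, this settles the dynamics of the curve. Fitting option smiles, however, calls for volatility that depends on the level of rates. The drift condition is then a nonlinear equation, and it may have no solution.

The classical example is due to Morton (1988): forward rates with proportional volatility become infinite in finite time. High rates that are positively correlated raise one another's drifts. The usual responses are to cap the volatility, as HJM do, or to model discretely compounded rates instead, as in Brace, Gatarek and Musiela (1997).

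We keep the volatility and adjust the correlation. One restriction cannot be avoided in this way, because a forward rate must be a martingale under its own forward measure. Our main result is that this is the only restriction. It can be checked one maturity at a time.

Theorem~\ref{main} proves this for local volatilities, with continuous curves and an explicit rule for the correlation. The rule adds two Brownian motions to a given string and changes only the shocks of rates above a chosen level. When volatility depends on maturity we need a boundedness assumption, for which we give a direct test. Theorem~\ref{general} allows arbitrary stochastic volatility and arbitrary dependence on maturity. It needs no such assumption, but it does not assert that the curve is continuous.

Kennedy (1994) and Goldstein (2000) study random field models of the curve, and Kimmel (2004) adds state-dependent conditional volatility to them. Existence theorems for the HJM equation are given by Miltersen (1994), Wissel (2007) and Filipovi\'c, Tappe and Teichmann (2010), among others. They rest on growth restrictions that exclude Morton's example. Pirjol and Zhu (2018) find the critical power one half in the one-factor quasi-Gaussian model. Barski and Zabczyk (2012) obtain proportional volatility without explosion for certain L\'evy shocks with no Brownian part.\footnote{The log-normal equation also does not explode if it is posed under the forward measure of the last maturity; see Goodman and Kim (2006). Like Santa-Clara and Sornette, we require the bank account to be correctly priced as well.} We know of no earlier characterization of the volatilities that are compatible with some correlation.

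Section 2 recalls the model with fixed correlation. Section 3 states the characterization and proves necessity. Section 4 constructs the shocks and proves sufficiency. Section 5 gives examples, and section 6 treats stochastic volatility. Section 7 draws the consequences for option prices, and section 8 lists open questions. Three supporting proofs are in the appendices.

\section{The Existing Model: A String with Fixed Correlation}

Fix a horizon $L$. Let $f(t,T)\ge0$ be the forward rate at time $t$ for the maturity date $T\in[t,L]$. Write $f_0=f(0,\cdot)$ and $r(t)=f(t,t)$. The price of the $T$-bond in units of the bank account is
\begin{equation}\label{D}
D(t,T)=\exp\Big\{-\int_0^T f(t\wedge u,u)\,du\Big\},
\end{equation}
and we put $\theta_t=-\log D(t,L)$.

An adapted field $f$ is an {\it arbitrage-free model} if, under a probability $Q$, every $D(\cdot,T)$ is a strictly positive local martingale. Since $D\le1$, these are true martingales. The $T$-forward measure $Q^T$ has density $D(T,T)/D(0,T)$. The model is {\it continuous} if $f$ is jointly continuous. It {\it has volatility} $\sigma$ if each $f(\cdot,T)$ is a semimartingale with quadratic variation $\int\sigma(t,T,f(t,T))^2dt$. We work under $Q$; a bounded market price of risk can be added afterwards by Girsanov's theorem.

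We describe a string by its {\it loadings}. These are unit vectors $q(t,T)$ in a separable Hilbert space that carries a cylindrical Brownian motion $W$. The shock to the $T$-rate is $q(t,T)\cdot dW$, and the correlation of two shocks is $q(t,S)\cdot q(t,T)$. In this notation, the arbitrage-free dynamics found by Santa-Clara and Sornette are
\begin{equation}\label{hjm}
df(t,T)=\sigma\,q(t,T)\cdot\big(dW_t+\Sigma(t,T)\,dt\big),\qquad
\Sigma(t,T)=\int_{t\wedge T}^T\sigma\,q\,du .
\end{equation}
Here and below, $\sigma$ is evaluated at the current time, the maturity in question and the forward rate of that maturity. The stochastic Fubini theorem gives
\begin{equation}\label{bond}
dD(t,T)=-D(t,T)\,\Sigma(t,T)\cdot dW_t,\qquad
d\theta_t=\Sigma(t,L)\cdot dW_t+\tfrac12|\Sigma(t,L)|^2dt .
\end{equation}
Any continuous solution of (\ref{hjm}) is therefore an arbitrage-free model with volatility $\sigma$.

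For deterministic loadings there is often no solution. Appendix A proves the following version of Morton's result.

\begin{proposition}\label{explode}
Let $q$ be deterministic and continuous, and let $f_0>0$. Let $\sigma=\sigma(x)$ be $C^1$ with bounded derivative, with $\sigma(0)=0$ and $\sigma>0$ elsewhere. Suppose that $\sigma(x)\ge\varepsilon x^\nu$ for $x\ge1$, where $\varepsilon>0$ and $\nu>1/2$. Then (\ref{hjm}) has no continuous solution on $0\le t\le T\le L$.
\end{proposition}

\section{A Wider Model: State-Dependent Correlation}

Fix $\gamma\in(0,1]$. We make a regularity assumption.

\medskip\noindent{\bf (R)} The curve $f_0\ge0$ is $\gamma$-H\"older. The function $\sigma:[0,L]^2\times[0,\infty)\to[0,\infty)$ is Borel, $\sigma(t,T,0)=0$, and for every $R$
\[
|\sigma(t,S,x)-\sigma(t,T,y)|\le C_R\big(|x-y|+|S-T|^\gamma\big),\qquad x,y\le R .
\]
No growth condition is imposed. We write $s(K)=\sup\{\sigma(t,T,x):\ t,T\le L,\ x\le K\}$, which is finite.

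Let $B$ be a scalar Brownian motion. The {\it driftless rate} of maturity $T$ solves
\begin{equation}\label{X}
dX^T_t=\sigma(t,T,X^T_t)\,dB_t,\qquad X^T_0=f_0(T).
\end{equation}
It is pathwise unique. Being a nonnegative local martingale, it does not explode.

Let $U^T$ solve the same equation, with the same $B$ for all $T$, but started at a level $\ell$ and reflected upwards at $\ell$. Our second assumption concerns only these scalar processes.

\medskip\noindent{\bf (E)} For all large $\ell$, the supremum $U^*$ of $U^T_t$, over $t\le L$ and over dyadic multiples $T$ of $L$, is finite almost surely.

\medskip\noindent It holds in the cases of most interest, as appendix C shows.

\begin{lemma}\label{envelope}
Under (R), each of the following conditions implies (E).
\begin{enumerate}
\item[(a)] For $x$ above some level, $\sigma(t,T,x)$ does not depend on $T$.
\item[(b)] There is a constant $C$ such that, for all $R\ge e$ and $x,y\le R$,
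\[
|\sigma(t,S,x)-\sigma(t,T,y)|\le C\sqrt{\log R}\,\big(|x-y|+R|S-T|^\gamma\big).
\]
\end{enumerate}
Under (b), every $X^T$ is a martingale.
\end{lemma}

A {\it base string} is a measurable family of deterministic loadings $q^0(t,T)$ that is $\gamma$-H\"older in $T$, uniformly in $t$.

\begin{theorem}\label{main}
Assume (R) and (E). The following statements are equivalent.
\begin{enumerate}
\item[(i)] For almost every $T$, the process $X^T$ is a martingale on $[0,T]$.
\item[(ii)] Some continuous arbitrage-free model has initial curve $f_0$ and volatility $\sigma$.
\item[(iii)] For every base string $q^0$ and every level $K_0\ge0$, there are loadings $q$ for which (\ref{hjm}) has a unique continuous strong solution on $0\le t\le T\le L$, and
\[
q(t,T)=q^0(t,T)\quad\hbox{whenever } f(t,T)\le K_0 .
\]
They are functions of $t$, $T$, the current curve and the bank account, and they use two Brownian motions besides those of the base string.
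\item[(iv)] There are loadings in $\R^2$, functions of the same variables, for which (\ref{hjm}) has such a solution.
\end{enumerate}
In every model as in (ii), and for every $T$, the law of $f(\cdot,T)$ under $Q^T$ is that of $X^T$ on $[0,T]$.
\end{theorem}

By (\ref{bond}), both (iii) and (iv) imply (ii). We now take any model as in (ii) and prove the last assertion and (i).

Stop the model when the curve first reaches a level $R>\max f_0$. For $T>0$, the quotients $(D(t,T-\varepsilon)-D(t,T))/\varepsilon$ are then martingales bounded by $R$. They converge to $f(t,T)D(t,T)$ as $\varepsilon\to0$. Hence $f(\cdot,T)$ is a continuous local martingale under $Q^T$. Its quadratic variation makes it a weak solution of (\ref{X}), so it has the law of $X^T$ by the Yamada--Watanabe theorem.

Next take expectations in the identity $1-D(L,L)=\int_0^Lr(T)D(T,T)\,dT$. This gives
\begin{equation}\label{necessary}
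\int_0^LD(0,T)\,\E^{Q^T}[r(T)]\,dT=1-D(0,L)=\int_0^LD(0,T)f_0(T)\,dT .
\end{equation}
Since $\E^{Q^T}[r(T)]=\E[X^T_T]\le f_0(T)$, equality holds for almost every $T$. A supermartingale with constant mean is a martingale, and (i) follows.

\section{Construction of the String Shocks}

In this section we assume (i) and prove (iii) and (iv). The construction treats three groups of rates differently. Low rates keep the base string. The loadings of intermediate rates turn rapidly as maturity increases, so that their contributions to bond volatility cancel. The highest rates all receive the same shock, which lets us compare them with $U^T$. They do raise one another's drifts, but (i) ensures that their total weight in bond prices is small.\footnote{Fast oscillation of a unit vector, to make its integral small, is the corrugation device of convex integration; see Gromov (1986). Volatility vectors that rotate with maturity appear, for another purpose, in Fisher and Gilles (1998).}

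\subsection{The loadings}

Let $\chi(z)=\min\{1,z^+\}$, and let $w(z)$ be the distance from $z$ to $4\pi\mathbb Z$. Put
\[
\beta(x)=\tfrac{\pi}{2}\,\chi(x-K_0),\qquad g_K(x)=\int_0^x\big(1-\chi(y-K)\big)\,dy .
\]
For $K\ge0$, the function $g_K$ is concave, it is constant above $K+1$, and $0\le x-g_K(x)\le(x-K)^+$.

Add a plane to the Hilbert space of the base string. Given a level $K\ge K_0^+$ and a frequency $N\ge1$, define
\begin{align}
\varphi(t,T)&=\int_{t\wedge T}^T g_K'(f)\,\sin\beta(f)\,\sigma\,du,\nonumber\\
\alpha(t,T)&=\big(1-\chi(f(t,T)-K-1)\big)\,w\big(N\varphi(t,T)\big),\label{load}\\
q(t,T)&=\big(\cos\beta(f)\;q^0(t,T),\ \ \sin\beta(f)\cos\alpha,\ \ \sin\beta(f)\sin\alpha\big).\nonumber
\end{align}
This is a unit vector. It equals $q^0$ where $f\le K_0$, and it equals the fixed vector $\epsilon=(0,1,0)$ where $f\ge K+2$. For (iv) we take $K_0=-1$, so that $\cos\beta=0$ and only the plane is used. The argument below covers both cases.

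The numbers $K$ and $N$ will increase as the discounted long bond loses value. Let
\[
p(K)=\int_0^L\big(f_0(T)-\E[X^T_T\wedge K]\big)\,dT .
\]
By (i), $p(K)\to0$ as $K\to\infty$. This is our only use of (i). Set $a_n=n^2$ and $b_n=n^2+n$ for $n\ge1$. Choose $K_0^+\le K_1\le K_2\le\cdots$ and define $N_n$ so that
\begin{equation}\label{constants}
p(K_n)\le e^{-b_n}/n,\qquad N_n=1+\sqrt{2Lb_n}+2L^2s(K_n+2).
\end{equation}
Let $K(\theta)$ and $N(\theta)$ equal $K_n$ and $N_n$ on $[a_n,b_n]$. Let them be linear between these intervals and constant to the left of $a_1$. The model is (\ref{hjm}) with the loadings (\ref{load}), where $K=K(\theta_t)$ and $N=N(\theta_t)$.

It is convenient to let each rate follow (\ref{hjm}) after its maturity as well. These fictitious values affect neither the other rates nor any price. Appendix B shows that, for each $R>\max f_0$, there is a unique continuous nonnegative solution up to the time
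\[
\rho_R=\inf\{t:\ \max_Tf(t,T)\ge R\}\wedge L .
\]
All coefficients are bounded up to that time. Let $F_R$ be the event that the level $R$ is reached. It remains to prove that $Q(F_R)\to0$ as $R\to\infty$.

\subsection{Cancellation across maturities}

Fix $t$ and omit it from the notation. Define $\Gamma(T)=\int_t^Tg_K'(f)\,\sigma\,q\,du$ and $s_0=Ls(K_0+1)$.

\begin{lemma}\label{cancel}
For every continuous nonnegative curve,
\begin{gather}
\int_t^L\sigma\,du\le|\Sigma(L)|+2Ls(K+2),\label{total}\\
|\Gamma(L)|\le s_0+\frac2N,\qquad
\Big|\int_t^L\Gamma'(u)\cdot\Sigma(u)\,du\Big|\le s_0^2+\frac4N\int_t^L\sigma\,du.\label{small}
\end{gather}
\end{lemma}

\begin{proof}
The function $\sigma(1-\epsilon\cdot q)$ vanishes where $f\ge K+2$ and is at most $2s(K+2)$ elsewhere. Integrating it gives (\ref{total}).

Use the superscripts $0$ and $1$ for components along the base string and in the plane. Since $\cos\beta(f)=0$ for $f\ge K_0+1$, both $\Gamma^0$ and $\Sigma^0$ have total variation at most $s_0$. This accounts for the terms $s_0$ and $s_0^2$ in (\ref{small}).

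Identify the plane with $\mathbb C$ and let $I(z)=\int_0^ze^{iw(y)}dy$. Between consecutive multiples of $2\pi$, the integrand goes once around the unit circle at unit speed. Hence $I$ vanishes at these multiples, and $|I|\le2$. Where $g_K'(f)\ne0$ we have $\alpha=w(N\varphi)$, so
\[
\Gamma^1(T)=\int_t^T\varphi'(u)\,e^{iw(N\varphi(u))}du=\frac{I(N\varphi(T))}{N},\qquad|\Gamma^1(T)|\le\frac2N .
\]
Integration by parts gives
\[
\int_t^L(\Gamma^1)'\cdot\Sigma^1du=\Gamma^1(L)\cdot\Sigma^1(L)-\int_t^L\Gamma^1\cdot(\Sigma^1)'du .
\]
Each term on the right is at most $(2/N)\int_t^L\sigma\,du$ in absolute value.
\end{proof}

\subsection{Bond prices stay positive}

Fix $n\ge2$ with $a_n>\theta_0$. Let $\tau=\rho_R\wedge\inf\{t:\theta_t\ge b_n\}$. By (\ref{bond}),
\begin{equation}\label{energy}
\E\int_0^\tau|\Sigma(t,L)|^2dt=2\,\E[\theta_\tau-\theta_0]\le2b_n .
\end{equation}

\begin{lemma}\label{barrier}
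$Q(\theta_\tau=b_n)\le C/(n-1)$, where $C$ depends on neither $n$ nor $R$.
\end{lemma}

\begin{proof}
Write $g=g_{K_n}$. We measure the parts of the curve below and above $K_n$ by
\[
G_t=\int_0^Lg(f(t\wedge u,u))\,du,\qquad
\Delta=\int_0^LD(\tau,u)\big(f(\tau\wedge u,u)-K_n\big)^+du .
\]
The function $u\mapsto D(\tau,u)\exp\{\int_0^ug(f(\tau\wedge v,v))\,dv\}$ starts at one. Its derivative is at least $-e^{G_\tau}D(\tau,u)(f(\tau\wedge u,u)-K_n)^+$. Therefore
\begin{equation}\label{split}
D(\tau,L)\ge e^{-G_\tau}-\Delta .
\end{equation}

{\it The upper part.} Under the measure with density $D(\tau,u)/D(0,u)$, Girsanov's theorem shows that $f(\cdot,u)$ agrees up to $\tau$ with a solution $X^u$ of (\ref{X}). Both $X^u$ and $X^u\wedge K_n$ are supermartingales. Under that measure, therefore,
\[
\E\big[(X^u_{\tau\wedge u}-K_n)^+\big]=\E[X^u_{\tau\wedge u}]-\E[X^u_{\tau\wedge u}\wedge K_n]\le f_0(u)-\E[X^u_u\wedge K_n].
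\]
Multiply by $D(0,u)\le1$ and integrate in $u$. Under $Q$ we obtain
\begin{equation}\label{upper}
\E[\Delta]\le p(K_n)\le e^{-b_n}/n .
\end{equation}

{\it The lower part.} Form $\Gamma$ with the function $g$ and the actual loadings. As $g$ is concave, the It\^o--Tanaka formula and the stochastic Fubini theorem give
\[
dG_t\le\Gamma(t,L)\cdot dW_t+\Big(\int_t^L\Gamma'\cdot\Sigma\,du\Big)dt,
\]
meaning that the difference between the right and left sides is increasing. Let $J$ be the integral of the right side against the indicator of $\{t\le\tau,\ a_n\le\theta_t\le b_n\}$, and let $J^*=\sup_t|J_t|$. On that set $K=K_n$ and $N=N_n$, so Lemma~\ref{cancel} applies. By Doob's inequality, (\ref{energy}) and (\ref{constants}),
\[
\E[J^*]\le2(s_0+2)\sqrt L+Ls_0^2+\frac4{N_n}\Big(\sqrt{2Lb_n}+2L^2s(K_n+2)\Big)\le C_0,
\]
where $C_0=2(s_0+2)\sqrt L+Ls_0^2+4$.

Now suppose that $\theta_\tau=b_n$. Let $t_0$ be the last time before $\tau$ at which $\theta=a_n$. Then $G_{t_0}\le\theta_{t_0}=a_n$, and the indicator equals one on $[t_0,\tau]$. Hence $G_\tau\le a_n+2J^*$.\footnote{It does not matter that $t_0$ is not a stopping time. Almost surely, a continuous local martingale is constant on every interval on which its quadratic variation is constant.} If $2J^*<n-1$, then (\ref{split}) gives $\Delta\ge e^{1-b_n}-e^{-b_n}\ge e^{-b_n}$. By Markov's inequality and (\ref{upper}),
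\[
Q(\theta_\tau=b_n)\le\frac{2C_0}{n-1}+\frac1n .\qedhere
\]
\end{proof}

\subsection{The curve stays bounded}

Lemma~\ref{barrier} controls the integral of the curve. We pass to its maximum by comparison.

\begin{lemma}\label{compare}
Let $x$ be a continuous nonnegative semimartingale with $x_0\le\ell$. Suppose that, on the set $\{x_t>\ell\}$, we have $dx_t=\sigma(t,T,x_t)\,dB_t-dA_t$ with $A$ increasing. Then $x\le U^T$.
\end{lemma}

\begin{proof}
Stop when $x$ reaches a level $R$, and apply It\^o's formula to $((x-U^T)^+)^2$. Where $x>U^T$ we have $x>\ell$. There, $A$ and the reflection term contribute nonpositive amounts, and the second-order term is at most $C_R^2((x-U^T)^+)^2dt$. Gronwall's inequality gives $\E[((x-U^T)^+)^2]=0$. Let $R\to\infty$.
\end{proof}

Keep $n$ and $\tau$ as above. Choose $\ell\ge\max\{K_n+2,\max f_0\}$ so large that (E) holds, and put
\[
h_t=|\Sigma(t,L)|+2Ls(K_n+2).
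\]
Before $\tau$ we have $K(\theta_t)\le K_n$. So every rate above $\ell$ has loading $\epsilon$, and (\ref{total}) gives $\epsilon\cdot\Sigma(t,T)\le h_t$ for all $T$. By (\ref{energy}), $\E\int_0^\tau h^2dt\le C_n$ with $C_n$ independent of $R$.

For $m>0$, let $\tau'$ be the earlier of $\tau$ and the time at which $\int_0^th^2ds$ reaches $m$. By Girsanov's theorem,
\[
B_t=\epsilon\cdot W_t+\int_0^{t\wedge\tau'}h_s\,ds
\]
is a Brownian motion under an equivalent measure $\tilde Q$ with $\E^{\tilde Q}[(dQ/d\tilde Q)^2]\le e^m$. Before $\tau'$, a rate above $\ell$ satisfies
\[
df=\sigma\,dB-\sigma\,(h-\epsilon\cdot\Sigma)\,dt .
\]
Lemma~\ref{compare}, applied up to $\tau'$, gives $f(t,T)\le U^T_t$ for all dyadic $T$. By continuity, $\max_Tf(t,T)\le U^*$ for $t\le\tau'$.

If $F_R$ occurs, then $\theta_\tau=b_n$, or $\int_0^\tau h^2dt\ge m$, or $U^*\ge R$. Thus
\[
Q(F_R)\le\frac C{n-1}+\frac{C_n}m+e^{m/2}\,\tilde Q(U^*\ge R)^{1/2}.
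\]
The law of $U^*$ under $\tilde Q$ depends on neither $R$ nor $m$. Let $R\to\infty$, then $m\to\infty$, and then $n\to\infty$. We get $Q(F_R)\to0$, which completes the proof of Theorem~\ref{main}. \hfill$\square$

\section{Parametric Examples}

\subsection{Volatility that depends only on the rate}

Let $\sigma=\sigma(x)$ be locally Lipschitz, zero at zero and positive elsewhere. Started from a positive value, the driftless rate is a martingale if $\int_1^\infty x\sigma(x)^{-2}dx=\infty$. Otherwise it fails to be a martingale on every interval $[0,T]$ with $T>0$. This is the criterion of Delbaen and Shirakawa (2002); see also Mijatovi\'c and Urusov (2012). Lemma~\ref{envelope}(a) supplies (E), so we have a complete answer.

\begin{corollary}
For such a $\sigma$ and a positive H\"older initial curve, each of (ii), (iii) and (iv) holds if and only if
\[
\int_1^\infty\frac{x}{\sigma(x)^2}\,dx=\infty .
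\]
\end{corollary}

If $\sigma(x)=x^\nu$ for large $x$, the condition is $\nu\le1$. The whole range $1/2<\nu\le1$, which Proposition~\ref{explode} closes to fixed strings, becomes available. If $\sigma(x)=x(\log x)^\nu$ for large $x$, the condition is $\nu\le1/2$. Beyond these limits, no correlation and no number of factors gives a continuous arbitrage-free model.

The two factors in (iv) cannot in general be reduced to one if loadings are continuous in maturity. In one dimension such loadings do not vary with maturity. Their sign can be absorbed into $W$, and Proposition~\ref{explode} then applies.

\subsection{A term structure of volatilities and correlations}

Let $\sigma(t,T,x)=v(t,T)\,x\,(\log(e+x))^\nu$ with $\nu\le1/2$. Suppose that $v\ge0$ is bounded and H\"older in $T$, uniformly in $t$. Lemma~\ref{envelope}(b) gives both (E) and (i).

Let $c(x,y)$ be any correlation function of times to maturity with $1-c(x,y)\le C|x-y|^{2\gamma}$. It defines a base string: take $q^0(t,T)=c((T-t)^+,\cdot)$ in the reproducing kernel Hilbert space of $c$. This covers the functions
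\[
e^{-\kappa|x-y|},\qquad(1+\kappa|x-y|)e^{-\kappa|x-y|},\qquad e^{-\kappa|\sqrt x-\sqrt y|}
\]
of Santa-Clara and Sornette. Our model coincides with theirs until some rate first exceeds $K_0$. After that time, any two rates below $K_0$ still have correlation $c$.

\section{Stochastic Volatility}

We now drop both the diffusion form and assumptions (R) and (E). Let $\mu$ be Wiener measure on the space $\mathcal W$ of continuous paths $\omega:[0,L]\to\R^d$ that start at zero. Let $\Phi(T,\omega)\ge0$ be a Borel function that depends on $\omega$ only through its restriction to $[0,T]$. Define
\[
X^T(t,\omega)=\E^\mu[\Phi(T,\cdot)\mid\omega_s,\ s\le t],\qquad f_0(T)=\E^\mu[\Phi(T,\cdot)],
\]
choosing a jointly measurable version. This describes any measurable family of nonnegative martingales driven by $d$ Brownian motions. It includes SABR and rough volatility specifications whenever they are true martingales.

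\begin{theorem}\label{general}
Suppose that $\int_0^Lf_0\,dT<\infty$. There is a filtered probability space with a measurable family of adapted processes $Y^T$ such that $f(t,T)=X^T(t,Y^T)$ is an arbitrage-free model and, for almost every $T$, $Y^T$ is a Brownian motion under $Q^T$.
\end{theorem}

We build models with finitely many maturities and pass to a limit. Changing measure from one maturity to the next is the device of Brace, Gatarek and Musiela (1997). The additional ingredient is to divide the curve into ever smaller independent blocks as $\theta$ rises.

\subsection{Models with finitely many maturities}

A dyadic interval of generation $j$ has the form $[kL2^{-j},(k+1)L2^{-j})$. Take an independent $d$-dimensional Brownian motion $W^{\mathcal B}$ for every dyadic interval $\mathcal B$. Fix $\lambda_0>\int_0^Lf_0\,dT$ and put $\lambda_n=n!\,\lambda_0$. Choose levels $\kappa_n$ and integers $j_1<j_2<\cdots$ with
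\begin{equation}\label{choice}
\int_0^L\E^\mu[(\Phi(T,\cdot)-\kappa_n)^+]\,dT\le\frac{e^{-\lambda_n}}{4n},\qquad\kappa_nL2^{-j_n}\le\frac14 .
\end{equation}

Fix $m$, and call the intervals $I_k=[T_k,T_{k+1})$ of generation $m$ {\it cells}. Define
\[
h_k(t,\omega)=\E^\mu\Big[\exp\Big\{-\int_{I_k}\Phi(u,\cdot)\,du\Big\}\Bigm|\omega_s,\ s\le t\Big].
\]
This is a continuous martingale with values in $(0,1]$. By martingale representation, $dh_k=-h_kv_k\cdot d\omega$, where $v_k$ is predictable and $\int_0^L|v_k|^2dt<\infty$ $\mu$-almost surely.

We attach a process $Y^k$, started at zero, to each cell. Below, $h_k$ and $v_k$ are evaluated along $Y^k$. Put $\theta=-\sum_k\log h_k$, $\tau_0=0$ and $\tau_n=\inf\{t:\theta_t\ge\lambda_n\}\wedge L$. During stage $n$, which is the period $(\tau_{n-1},\tau_n]$, the {\it blocks} are the intervals of generation $j_n\wedge m$. If $\mathcal B$ is the block that contains $I_k$, we set
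\[
dY^k=dW^{\mathcal B}+\sum_{j<k,\ I_j\subset\mathcal B}v_j\,dt .
\]
Within a stage this defines the processes by induction on $k$. Indeed, a Brownian motion plus a drift that is almost surely square integrable has a law absolutely continuous with respect to $\mu$ (Liptser and Shiryaev, 2001, chapter 7). So $h_k$ and $v_k$ are defined along $Y^k$, and $dh_k=-h_kv_k\cdot dY^k$. Once $j_n\ge m$ the rule no longer changes, so the processes are defined on all of $[0,L]$.

Let $\Pi$ be the product of the $h_j$ over consecutive cells of one block, beginning with $I_k$. Let $V$ be the sum of the corresponding $v_j$. Adding the differentials of the $\log h_j$ gives $d\log\Pi=-V\cdot dY^k-\frac12|V|^2dt$, that is,
\begin{equation}\label{product}
d\Pi=-\Pi\,V\cdot dY^k .
\end{equation}
For the first cell of a block, $dY^k=dW^{\mathcal B}$. Different blocks have independent shocks. Hence $D_k=\prod_{j<k}h_j$ is a bounded martingale. By Girsanov's theorem, $Y^k$ is a Brownian motion under the measure $Q^k$ with density $D_k(L)/D_k(0)$. Since $D_k(\tau_n)\ge e^{-\lambda_n}$,
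\begin{equation}\label{density}
Q\le e^{\lambda_n}Q^k\quad\hbox{on }\mathcal F_{\tau_n}.
\end{equation}

\subsection{Uniform estimates}

Let $m\ge j_n$. We first show that
\begin{equation}\label{tight}
Q(\theta_{\tau_n}=\lambda_n)\le3/n .
\end{equation}
For each block of stage $n$, let $\Pi_{\mathcal B}$ be the product of all its $h_k$. By (\ref{product}), it is a martingale during that stage. Therefore
\[
\E\sum_{\mathcal B}\big(1-\Pi_{\mathcal B}(\tau_n)\big)\le\E[\theta_{\tau_{n-1}}]\le\lambda_n/n .
\]
If every $\Pi_{\mathcal B}(\tau_n)\ge1/2$, then $\theta_{\tau_n}\le2\sum_{\mathcal B}(1-\Pi_{\mathcal B}(\tau_n))$. This case contributes at most $2/n$ to (\ref{tight}).

For the other case, let $z_k$ be the $\mu$-martingale with terminal value $\int_{I_k}(\Phi-\kappa_n)^+du$, evaluated along $Y^k$. By (\ref{choice}),
\[
1-\Pi_{\mathcal B}\le\sum_{I_k\subset\mathcal B}(1-h_k)\le\frac14+\sum_kz_k .
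\]
Each $z_k$ is a $Q^k$-martingale. So (\ref{density}) and (\ref{choice}) give $\E\sum_kz_k(\tau_n)\le1/(4n)$. The probability that some $\Pi_{\mathcal B}(\tau_n)<1/2$ is thus at most $1/n$, which proves (\ref{tight}).

Write $Y_m^T=Y^k$ for $T\in I_k$. Outside the event in (\ref{tight}) we have $\tau_n=L$. So (\ref{density}) gives, for Borel sets $A\subset\mathcal W$ and Borel functions $\psi\ge0$,
\begin{gather}
Q(Y_m^T\in A)\le\frac3n+e^{\lambda_n}\mu(A),\label{onelaw}\\
\E\Big[1\wedge\int_0^L\psi(T,Y_m^T)\,dT\Big]\le\frac3n+e^{\lambda_n}\int_0^L\E^\mu[\psi(T,\cdot)]\,dT.\label{dominate}
\end{gather}

Next let $m\ge i\ge j_n$. Let $S$ be the left end of the interval of generation $i$ that contains $T$, and write $S=T_k$. Let $\eta_i$ be the largest integral of $f_0$ over an interval of generation $i$, so that $\eta_i\to0$. Up to $\tau_n$, the maturities $S$ and $T$ share a block. Apply (\ref{product}) to the cells from $I_k$ up to, but excluding, the cell of $T$. Before $\tau_n$, we have $Y_m^T-Y_m^S=\int V\,dt$, and $\Pi$ is a $Q^k$-martingale with values in $[e^{-\lambda_n},1]$. Hence
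\[
\E^{Q^k}\int_0^{\tau_n}\Pi^2|V|^2dt\le\E^{Q^k}\big[(1-\Pi_{\tau_n})^2\big]\le1-\Pi_0\le\eta_i .
\]
Using (\ref{density}) and (\ref{tight}), we obtain
\begin{equation}\label{equi}
\E\big[1\wedge\|Y_m^T-Y_m^S\|_\infty\big]\le\frac3n+\big(Le^{3\lambda_n}\eta_i\big)^{1/2}.
\end{equation}

\subsection{Passage to the limit}

Let $\mathcal E$ be the space of measurable maps $[0,L]\to\mathcal W$, modulo null sets, with the metric $\int_0^L1\wedge\|y^T-\tilde y^T\|_\infty\,dT$. It is complete and separable. By (\ref{equi}), $Y_m$ is approximated in probability by its step function of generation $i$, uniformly in $m$. By (\ref{onelaw}), these step functions form a tight sequence for each $i$. So the $Y_m$ are tight in $\mathcal E$. By Skorokhod's representation, we may assume that $Y_m\to Y$ almost surely along a subsequence.

Inequality (\ref{dominate}) passes to $Y$ for bounded continuous $\psi$. It extends to lower semicontinuous $\psi$ by monotone convergence, and to Borel $\psi$ by approximation from above. Put $r_m(T)=\Phi(T,Y_m^T)$ and $r(T)=\Phi(T,Y^T)$. Take $\psi=\varepsilon\Phi$, let $\varepsilon\to0$ and then let $n\to\infty$. This shows that $\int_0^Lr\,dT<\infty$ almost surely. Next take $\psi=|\Phi-\tilde\Phi|$, with $\tilde\Phi$ bounded, continuous and close to $\Phi$ in $L^1(dT\otimes\mu)$. This shows that $\int_0^L|r_m-r|\,dT\to0$ in probability.

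Let $s<t$ and $\xi\in\R^d$. Let $H$ be a bounded continuous function on $\mathcal E$, evaluated at the family $Y_m$ stopped at time $s$. For $T\in I_k$, the Brownian property under $Q^k$ says that
\[
\E\Big[H\,e^{-\int_0^{T_k}r_m\,du}\Big(e^{i\xi\cdot(Y_m^T(t)-Y_m^T(s))}-e^{-|\xi|^2(t-s)/2}\Big)\Big]=0 .
\]
Integrate against a bounded function of $T$ and let $m\to\infty$. For almost every $T$, the same identity follows for $Y$, with the weight $\exp\{-\int_0^Tr\,du\}$.

Let $\mathcal F_t$ be the usual augmentation of the filtration generated by the stopped families $Y$. Apply the identity for rational $s$, $t$ and $\xi$, and for a countable generating class of functions $H$ that is closed under products. It shows that, for almost every $T$, $Y^T$ is an $\mathcal F_t$-Brownian motion under the measure proportional to $\exp\{-\int_0^Tr\,du\}\,Q$. Set $Y^T=0$ for the exceptional $T$.

Finally, put $M(t,T)=\E[\exp\{-\int_0^Tr\,du\}\mid\mathcal F_t]$, computed from a regular conditional law. It is a martingale in $t$, and it is positive and continuous in $T$. By Bayes' rule, $\E[r(u)\exp\{-\int_0^ur\}\mid\mathcal F_t]=M(t,u)X^u(t,Y^u)$ for almost every $u$. Hence
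\[
M(t,T)=1-\int_0^TM(t,u)\,f(t\wedge u,u)\,du .
\]
So the curve is integrable, and $M$ equals the process $D$ of (\ref{D}). This proves Theorem~\ref{general}. \hfill$\square$

\section{Option Pricing and Calibration}

In the models of Theorem~\ref{main}, a claim that pays $\psi(f(t,T))$ at date $T$ has the price
\[
D(0,T)\,\E[\psi(X^T_t)] .
\]
This is a one-dimensional diffusion problem, and it does not involve the correlation. One can therefore fit $\sigma(\cdot,T,\cdot)$ separately for each maturity, as in Dupire (1994). If the result satisfies (R), (E) and (i), all the fitted smiles hold in one arbitrage-free string model. The base string remains free to fit the observed correlations.

For options on the short rate, Theorem~\ref{general} identifies all possible price systems.

\begin{corollary}
Let $f_0\ge0$ be integrable, and let $(\pi_T)$ be a measurable family of probability laws on $[0,\infty)$. The following statements are equivalent.
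\begin{enumerate}
\item[(a)] In some arbitrage-free model with initial bond prices $\exp\{-\int_0^Tf_0\,du\}$, the short rate $r(T)$ has law $\pi_T$ under $Q^T$ for almost every $T$.
\item[(b)] The mean of $\pi_T$ is $f_0(T)$ for almost every $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Identity (\ref{necessary}) holds in every arbitrage-free model, with any maturity in place of $L$. So (a) implies (b). For the converse, let $\Phi(T,\omega)$ be the quantile of $\pi_T$ at the level $\mathcal N(\omega_T/\sqrt T)$, where $\mathcal N$ is the standard normal distribution function. Then apply Theorem~\ref{general} with $d=1$.
\end{proof}

Absence of arbitrage thus requires no moment of the short rate beyond the first under its forward measure. Given the initial curve, it also imposes no relation between the smiles of different maturities.

\section{Future Work}

We have not determined how far (E) can be weakened when volatility depends on maturity, nor when the curves of Theorem~\ref{general} can be made continuous. Rates with jumps are not covered. Finally, the loadings above $K_0$ were designed to work for every admissible volatility, and they are not meant as a description of data. It would be useful to find, for a given volatility, the least decorrelation at high rates that prevents explosion.

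\section*{A \, Explosion with Fixed Correlation}

We prove Proposition~\ref{explode} by the test function method of Kaplan (1963). We may assume that $\nu<1$. Let $F(x)=\int_1^xdz/\sigma(z)$ and $\kappa=\nu/(1-\nu)>1$. Since $F(x)\le Cx^{1-\nu}$, we have $\sigma\ge c(F^+)^\kappa$ for some $c>0$. Choose $\delta\le1\wedge L$ so that $q(t,S)\cdot q(t,T)\ge1/2$ whenever $t\le S,T\le\delta$.

Suppose that a continuous solution exists. It is positive, because $\sigma(x)\le Cx$. By It\^o's formula,
\[
dF(f)=q\cdot dW+\big(q\cdot\Sigma-\tfrac12\sigma'(f)\big)dt .
\]
Take $k$ with $k\kappa\ge k+1$. For $t\le\delta/2$, put $y_t=\int_{\delta/2}^\delta(\delta-T)^kF(f(t,T))\,dT$. On this range $q\cdot\Sigma\ge\frac12\int_{\delta/2}^T\sigma\,du$. By Fubini's theorem and Jensen's inequality, the drift of $y$ is at least
\[
\frac1{2(k+1)}\int_{\delta/2}^\delta(\delta-u)^{k+1}\sigma\,du-C\ \ge\ c'(y_t^+)^\kappa-C .
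\]
The martingale part of $y$ is Gaussian, with variance rate bounded away from zero. For every $A$, it therefore stays above $A-y_0+C$ on $[\delta/4,\delta/2]$ with positive probability. On that event $y_t\ge A+c'\int_{\delta/4}^t(y_s^+)^\kappa ds$ throughout the interval. For large $A$ this forces $y$ to be infinite before $\delta/2$, a contradiction. \hfill$\square$

\section*{B \, The Local Solution}

Replace $\sigma(t,T,x)$ by $\sigma(t,T,x^+\wedge R)$, and evaluate $K$ and $N$ at $\theta\wedge LR$. Regard (\ref{hjm}) and the equation for $\theta$ in (\ref{bond}) as one equation in $L^2(0,L)\times\R$.

The coefficients are bounded. Uniformly in $T$, the phase $\varphi$ is Lipschitz in $(f,\theta)$. Hence the values of $\sigma q(t,T)$ in two states differ by at most
\begin{equation}\label{lip}
C\big(|f(T)-\tilde f(T)|+\|f-\tilde f\|_{L^2}+|\theta-\tilde\theta|\big).
\end{equation}
It follows that the drift is Lipschitz, and that the diffusion coefficient is Lipschitz in the Hilbert--Schmidt norm. The equation has a unique strong solution (Da Prato and Zabczyk, 2014, chapter 7).

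Now treat the resulting processes $\varphi$, $\Sigma$ and $\theta$ as given. The first two are Lipschitz in $T$ with deterministic constants. For each $T$, equation (\ref{hjm}) becomes a scalar equation whose coefficients are bounded, Lipschitz in the rate and $\gamma$-H\"older in $T$. By the Burkholder--Davis--Gundy and Gronwall inequalities, its solutions satisfy
\[
\E\sup_t|f(t,S)-f(t,T)|^k\le C_k|S-T|^{k\gamma},\qquad k\ge2 .
\]
Kolmogorov's criterion gives a jointly continuous version. It agrees with the $L^2$ solution, by uniqueness for the equation with $\varphi$, $\Sigma$ and $\theta$ given. It is nonnegative, since the coefficients vanish when the rate is zero or negative.

By the stochastic Fubini theorem, $\theta_t=-\log D(t,L)$. Thus $\theta\le LR$ before $\rho_R$, and neither truncation is active until then.

For uniqueness, take two continuous solutions and stop them when either reaches $R$. Apply (\ref{lip}) and Gronwall's inequality to $\E\int_0^L|f-\tilde f|^2(t\wedge u,u)\,du$. The solutions coincide on $t\le T$. Their fictitious values then solve the same scalar equations and coincide too. In particular, the solutions for different $R$ are consistent.

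\section*{C \, The Reflected Rates}

We prove Lemma~\ref{envelope}. Write $U^T=\ell+\int\sigma\,dB+A$, where $A$ is the reflection term. Stop when $U^T$ reaches $R$. We have $g_\ell'(\ell)=1$, $g_\ell\le\ell+\frac12$ and $|g_\ell''|\le1_{[\ell,\ell+1]}$. It\^o's formula for $g_\ell(U^T)$ therefore bounds the mean of the stopped process $A$ by $\frac12(1+Ls(\ell+1)^2)$. Hence, for every $T$,
\begin{equation}\label{weak}
\Pr\big(\sup_tU^T_t\ge R\big)\le C_\ell/R .
\end{equation}
In case (a), all the $U^T$ coincide for large $\ell$, and (E) follows.

In case (b), we first work on a short period of length $\delta$.\footnote{Local Lipschitz constants of order $\sqrt{\log R}$ are known to yield global stochastic flows; see Fang, Imkeller and Zhang (2007).} Truncate $\sigma$ at $R=4^j$ and put $k=2/\gamma$. Let $d(t)$ be the $L^k$ norm of $\sup_{s\le t}|U^S_s-U^T_s|$. The reflection map is Lipschitz in the supremum norm. So the Burkholder--Davis--Gundy and Minkowski inequalities give
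\[
d(t)^2\le C_1\log R\int_0^t\big(d(s)^2+R^2|S-T|^{2\gamma}\big)\,ds,
\]
where $C_1$ depends on neither $\ell$ nor $R$. With $\delta=\gamma/(4C_1)$, this yields $d(\delta)\le R^{1+\gamma/8}|S-T|^\gamma$.

Round each dyadic maturity down to the grid of generation $j$. Summing over the finer generations, the largest change in $U^T_t$ caused by rounding has $L^k$ norm at most
\[
R^{1+\gamma/8}\sum_{i>j}2^{i/k}(L2^{-i})^\gamma\le CR^{1-\gamma/8}.
\]
By (\ref{weak}), the probability that one of the $2^j+1$ grid processes reaches $R/2$ is $O(R^{-1/2})$. So, with probability tending to one, all the processes stay below $R$ during the period. The truncation is then inactive, and the supremum over the period is finite.

On the event that this supremum is at most $\ell'$, Lemma~\ref{compare} bounds the processes during the next period by those started and reflected at $\ell'$. Since $\delta$ does not depend on the level, finitely many repetitions prove (E).

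Finally, (b) gives $\sigma(t,T,x)^2\le Cx^2\log(e+x)$. The function $V(x)=(e+x)\log(e+x)$ therefore satisfies $\sigma^2V''\le CV$. By Gronwall's inequality, $\E[V(X^T)]$ is bounded along a localizing sequence. The stopped processes are uniformly integrable, so $X^T$ is a martingale. \hfill$\square$

\section*{References}

\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

Barski, M. and J. Zabczyk, 2012, ``Forward Rate Models with Linear Volatilities'', {\it Finance and Stochastics} 16, 537--560.

Brace, A., D. Gatarek and M. Musiela, 1997, ``The Market Model of Interest Rate Dynamics'', {\it Mathematical Finance} 7, 127--155.

Da Prato, G. and J. Zabczyk, 2014, {\it Stochastic Equations in Infinite Dimensions}, Second Edition, Cambridge University Press.

Delbaen, F. and H. Shirakawa, 2002, ``No Arbitrage Condition for Positive Diffusion Price Processes'', {\it Asia-Pacific Financial Markets} 9, 159--168.

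Dupire, B., 1994, ``Pricing with a Smile'', {\it Risk} 7, 18--20.

Fang, S., P. Imkeller and T. Zhang, 2007, ``Global Flows for Stochastic Differential Equations without Global Lipschitz Conditions'', {\it Annals of Probability} 35, 180--205.

Filipovi\'c, D., S. Tappe and J. Teichmann, 2010, ``Term Structure Models Driven by Wiener Processes and Poisson Measures: Existence and Positivity'', {\it SIAM Journal on Financial Mathematics} 1, 523--554.

Fisher, M. and C. Gilles, 1998, ``Around and Around: The Expectations Hypothesis'', {\it Journal of Finance} 53, 365--383.

Goldstein, R., 2000, ``The Term Structure of Interest Rates as a Random Field'', {\it Review of Financial Studies} 13, 365--384.

Goodman, V. and K. Kim, 2006, ``One-Factor Term Structure without Forward Rates'', Preprint, arXiv:math/0612035.

Gromov, M., 1986, {\it Partial Differential Relations}, Springer-Verlag.

Heath, D., R.A. Jarrow and A. Morton, 1992, ``Bond Pricing and the Term Structure of Interest Rates: A New Methodology for Contingent Claims Valuation'', {\it Econometrica} 60, 77--105.

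Kaplan, S., 1963, ``On the Growth of Solutions of Quasi-Linear Parabolic Equations'', {\it Communications on Pure and Applied Mathematics} 16, 305--330.

Kennedy, D.P., 1994, ``The Term Structure of Interest Rates as a Gaussian Random Field'', {\it Mathematical Finance} 4, 247--258.

Kimmel, R.L., 2004, ``Modeling the Term Structure of Interest Rates: A New Approach'', {\it Journal of Financial Economics} 72, 143--183.

Liptser, R.S. and A.N. Shiryaev, 2001, {\it Statistics of Random Processes I}, Second Edition, Springer-Verlag.

Mijatovi\'c, A. and M. Urusov, 2012, ``On the Martingale Property of Certain Local Martingales'', {\it Probability Theory and Related Fields} 152, 1--30.

Miltersen, K.R., 1994, ``An Arbitrage Theory of the Term Structure of Interest Rates'', {\it Annals of Applied Probability} 4, 953--967.

Morton, A., 1988, {\it Arbitrage and Martingales}, Dissertation, Cornell University.

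Pirjol, D. and L. Zhu, 2018, ``Explosion in the Quasi-Gaussian HJM Model'', {\it Finance and Stochastics} 22, 643--666.

Santa-Clara, P. and D. Sornette, 2001, ``The Dynamics of the Forward Interest Rate Curve with Stochastic String Shocks'', {\it Review of Financial Studies} 14, 149--185. Preprint, arXiv, January 1998.

Wissel, J., 2007, ``Some Results on Strong Solutions of SDEs with Applications to Interest Rate Models'', {\it Stochastic Processes and their Applications} 117, 720--741.

\end{document}
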